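\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{condSa}{Condition S1}
\newtheorem*{condSb}{Condition S2}
\newtheorem*{condW}{Condition W1}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\med}{\theta_{\mathrm{med}}}
\DeclareMathOperator{\Var}{Var}

\title{Inference from survey weights alone through a Gaussian\\
isoperimetric inequality for sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Users of survey files usually know the sampling weights but not the design behind them. Guarantees for resampling in this situation rest on linearization and a central limit theorem, and so stop at regular estimators. We remove both ingredients. Our main result is a Gaussian isoperimetric inequality, with the sharp constant, for all strongly Rayleigh designs. This class includes stratified, Poisson, rejective, Sampford and pivotal sampling, and later stages of selection are allowed. A statistic whose jackknife sum of squares is at most one, and on which no unit has much influence, is shown to be close in law to a monotone $1$-Lipschitz function of a standard normal variable. The error does not depend on the population, the inclusion probabilities or the dimension. It follows that jackknife intervals are conservative without asymptotic normality, and that randomly reweighted fits give valid percentile intervals for the design median of a stable estimator, in any model and with any prior. A law of random weights has this property if and only if it puts mass at least one half at zero. In particular, the exponential weights of the weighted likelihood bootstrap do not.
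\end{abstract}

\section{Introduction}

Large surveys select their units with unequal probabilities, within strata, and in several stages. The selections are dependent, and the selection probabilities are typically related to the variables under study. A secondary analyst sees little of this mechanism. The file contains weights and perhaps cluster identifiers, but rarely joint inclusion probabilities.

Resampling suits this situation because it only requires the analyst to refit with perturbed weights. Das, Bandyopadhyay and Pati (2025) multiply each survey weight by an independent exponential variable. They call the result the survey-adjusted weighted likelihood bootstrap (S-WLB) or, when a prior is added, the survey-adjusted posterior bootstrap (S-PB). They prove conditional asymptotic normality in smooth parametric models, and leave open the extension to semiparametric, nonparametric and other complex models.

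The usual proof strategy cannot deliver this extension in general. It replaces the estimator by a weighted total and applies a central limit theorem for the design. An estimator with many nuisance parameters, a nonsmooth objective or a constraint need not be close to a total. It need not be asymptotically normal, and its law need not be consistently estimable. The question is whether intervals computed from the weights alone are valid nevertheless.

In this paper, we show that they are, provided the design is strongly Rayleigh, no single unit dominates, and the random weights are chosen correctly. We first prove that every strongly Rayleigh design satisfies the Gaussian isoperimetric inequality, with the jackknife sum of squares in the role of the squared gradient (Theorem~\ref{t:iso}). This inequality takes the place of the central limit theorem. It gives the coverage of jackknife intervals (Theorem~\ref{t:jack}) and of percentile intervals from random weighting (Theorems~\ref{t:boot} and~\ref{t:cover}). For optimization-based estimators, a slightly enlarged interval needs no regularity condition on the model or the prior (Theorem~\ref{t:model}). We also show that our condition on the random weights is necessary.

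These results concern sampling error. The intervals cover the center of the estimator's sampling distribution, and they cover the true parameter when the estimator is correctly centered in mean or in median.

\section{Background and existing methods}

\subsection{Set-up and notations}

Let $\{1,\ldots,N\}$ label the primary sampling units, and let $S$ be the random set of selected labels. Unit $l$ has a \emph{record} $\xi_l$ in some measurable space. The record contains everything that would be observed if $l$ were selected, including its weights and any subsample drawn within it. The data are $\cD=\{(i,\xi_i):i\in S\}$, and $\cD_{-i}$ denotes the data with unit $i$ removed.

A \emph{statistic} $u$ is a real measurable function of a finite, possibly empty, set of labelled records. We write
\[
D_iu=u(\cD)-u(\cD_{-i}),\qquad
\Gamma(u)=\sum_{i\in S}(D_iu)^2,\qquad
\tau(u)=\max_{i\in S}|D_iu|,
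\]
with $\tau(u)=0$ if $S$ is empty. Thus $\Gamma(u)$ is the jackknife sum of squares, and $\tau(u)$ is the largest influence of one unit.

Throughout, $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$. We fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. A \emph{contraction} is a nondecreasing function $h:\R\to\R$ with Lipschitz constant at most one. The Prokhorov distance $d_P(U,V)$ is the infimum of those $\delta>0$ for which the laws of $U$ and $V$ have a coupling with $\bbP(|U-V|>\delta)\le\delta$. The letter $C$ denotes an absolute constant whose value may vary.

\subsection{Existing methods and inequalities}

Half-sample replication in surveys goes back to McCarthy (1969). Krewski and Rao (1981) justified it, together with the jackknife, for smooth functions of means under stratified sampling with replacement. Shao and Wu (1992) treated quantiles. Recently, Sinai, Lei, Luo and Zheng (2026) proved asymptotic normality under strongly Rayleigh designs for estimators of smooth, convex, fixed-dimensional M-estimands. Some structural assumption on the design is needed, since Chen (2026) shows that first- and second-order inclusion probabilities do not determine the limit law of a total.

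For independent data, some guarantees hold without normality. Efron and Stein (1981) showed that the jackknife overestimates variance on average. Hartigan (1969) obtained exact intervals from random subsamples under symmetry. Kuchibhotla, Balakrishnan and Wasserman (2024) build intervals from median unbiasedness alone, using independent batches of data. El Karoui and Purdom (2018) show that common bootstrap schemes misjudge the variance in high-dimensional regression.

The Gaussian isoperimetric inequality (Borell, 1975; Sudakov and Tsirelson, 1978) states that a $1$-Lipschitz function of a standard Gaussian vector has the law of $h(Z)$ for a contraction $h$. Equivalently, its distribution function satisfies
\begin{equation}\label{e:iso}
F(x+r)\ge\Phi\{\Phi^{-1}(F(x))+r\},\qquad x\in\R,\ r\ge0 .
\end{equation}
Discrete counterparts are known for product measures (Bobkov, 1997; Mossel, O'Donnell and Oleszkiewicz, 2010), for simple random sampling (Filmus, Kindler, Mossel and Wimmer, 2018), and under curvature conditions (Chen, Chen and Zhang, 2026). For strongly Rayleigh measures, Pemantle and Peres (2014) proved sub-Gaussian concentration, and Anari, Oveis Gharan and Rezaei (2016) proved a spectral gap. Variance and exponential bounds are too weak to justify normal critical values. To our knowledge, \eqref{e:iso} has not been established for this class.

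\section{Proposed methods}

\subsection{Double-or-nothing random weighting}

Let $Y_1,\ldots,Y_N$ be i.i.d.\ nonnegative multipliers, independent of the data. We write $\E^*$ and $\bbP^*$ for expectation and probability given the data. A \emph{replicate statistic} is a measurable function $A$ of $\{(i,\xi_i,Y_i):i\in S,\ Y_i>0\}$, and $A_{-i}$ is its value when $Y_i$ is set to zero. Thus a unit with multiplier zero is treated as absent. Any rescaling, calibration or tuning must be fixed in advance or repeated within the replicate.

For a replicate statistic $\theta^*$, let $q_a(\theta^*)=\inf\{x:\bbP^*(\theta^*\le x)\ge a\}$, abbreviated to $q_a$. The point estimate is $q_{1/2}$, and the percentile interval is $[q_{\alpha/2},q_{1-\alpha/2}]$. A \emph{design median} $\med$ is any median of the sampling distribution of $q_{1/2}$.

The main example is the following. Let $\Theta$ be any set and $\psi:\Theta\to\R$ a functional. Let $\ell_i(\theta)\in\R$ be the survey-weighted log-likelihood, or any other objective, computed from record $i$. Let $r(\theta)\in\R$ be a fixed log-prior or penalty.

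\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} Double-or-nothing weighted likelihood bootstrap\\[0.5ex]
Repeat, in parallel:\\
\hspace*{1em}1. For each sampled primary unit, draw $Y_i=0$ or $2$ with equal probability.\\
\hspace*{1em}2. Find a maximizer $\tilde\theta$ of $Q^*(\theta)=\sum_{i\in S}Y_i\ell_i(\theta)+r(\theta)$, and put $\theta^*=\psi(\tilde\theta)$.\\[0.5ex]
\textbf{Output:} the quantiles $q_{\alpha/2}$, $q_{1/2}$ and $q_{1-\alpha/2}$ of $\theta^*$.}}
\medskip

This is the S-WLB or S-PB, applied to primary units, with the exponential law replaced by the double-or-nothing law (see Owen and Eckles, 2012). Both laws have mean and variance one. The procedures therefore agree to first order when the estimator is asymptotically linear in the weights. We ignore Monte Carlo error in the quantiles.

\subsection{Weights-only jackknife}

For a statistic $\hat\theta$, the jackknife interval is
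\begin{equation}\label{e:jack}
\hat\theta\pm z\,\Gamma(\hat\theta)^{1/2}.
\end{equation}
It uses neither strata nor joint inclusion probabilities. Any rule may be used to reweight $\cD_{-i}$, provided the result depends on $\cD_{-i}$ only.

\section{Theoretical properties}

We begin with the conditions on the design and on the random weights. All proofs are in the Supplement.

\begin{condSa}[Strongly Rayleigh design]
The polynomial $\E\prod_{l\in S}x_l$ has no zero at which all $x_l$ have positive imaginary part.
\end{condSa}

This class was introduced by Borcea, Br\"and\'en and Liggett (2009). Section~\ref{s:designs} lists the standard designs that belong to it. We impose no bound on the inclusion probabilities or on the sampling fraction.

\begin{condSb}[Independent records]
The variables $S,\xi_1,\ldots,\xi_N$ are mutually independent.
\end{condSb}

The records may have different laws and may be constant. For a fixed population, Condition S2 says only that subsampling is invariant and independent across primary units. The design may depend on that population in any way, so informative sampling is allowed.

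\begin{condW}[Atom at zero]
The multipliers satisfy $1/2\le\bbP(Y_1=0)<1$.
\end{condW}

If $Y_1$ has mean and variance one, then $1=(\E Y_1)^2\le2\,\bbP(Y_1>0)$ by the Cauchy--Schwarz inequality. By the equality case, double-or-nothing is the only such law that satisfies Condition W1.

\subsection{Gaussian isoperimetry for sampling designs}

\begin{theorem}[Isoperimetric inequality]\label{t:iso}
Under Conditions S1--S2, let $u$ be a statistic and let $\varrho>0$ satisfy
\[
\E\{\Gamma(u)-1\}_++\E\,\tau(u)\le\varrho .
\]
Then there is a contraction $h$ such that $d_P\{u,h(Z)\}\le C\varrho^{1/150}$.
\end{theorem}

As $\varrho\to0$, every limit law of $u$ thus satisfies \eqref{e:iso}. Nothing more can be said about the limit. With $S=\{1,\ldots,N\}$ and standard normal records, the statistic $u=h(N^{-1/2}\sum_{i\in S}\xi_i)$ has $\varrho\to0$ for every contraction $h$. In particular, the Lipschitz constant one is sharp.

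The proof reveals the sampled units in random order. Let $I=\phi\circ\Phi^{-1}$, let $F$ be the distribution function of $u$, and let $F_\epsilon$ be its conditional distribution function when a fraction $\epsilon$ of the sample is still hidden. Up to error terms,
\[
\sqrt\epsilon\int I(F(y))\,dy\ \le\ \E\int I(F_\epsilon(y))\,dy\ \le\ \sqrt\epsilon .
\]
The first inequality limits how quickly an event can be learned. It needs a Gaussian comparison only for \emph{linear} statistics of the hidden units, whose conditional design is again strongly Rayleigh. The second inequality follows from a sharp variance bound. Localizing both to a short interval gives $F'\ge I(F)$, which is the differential form of \eqref{e:iso}.

Controlling conditional probabilities through $I$ is an idea from Gaussian and diffusion settings (Bakry and Ledoux, 1996; Barthe and Maurey, 2000; Eldan, 2015). The random-order filtration underlies the local-to-global arguments of Anari, Liu, Oveis Gharan and Vinzant (2019). The use of stochastic covering to bound martingale increments is due to Pemantle and Peres (2014).

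A contraction of $Z$ has at most Gaussian tails about its median. Centering by a mean costs very little more. For $G(x)=x$ and for $G(x)=\Phi(x)-1/2$, let $d_G>0$ be the unique root of $\E\,G\{\max(-z,Z-d)\}=0$. Let $d_\alpha$ be the larger of the two roots, and put
\[
\alpha^+=\Phi(-z+d_\alpha)+\Phi(-z-d_\alpha).
\]
For $\alpha=0.05$ we have $\alpha^+<0.0501$ (Lemma~\ref{l:center}). In asymptotic statements, all objects other than $\alpha$ may vary along the sequence.

\begin{theorem}[Jackknife coverage without normality]\label{t:jack}
Under Conditions S1--S2, suppose that for some nonrandom $\sigma>0$,
\[
\E\big|\Gamma(\hat\theta)/\sigma^2-1\big|\to0,\qquad
\tau(\hat\theta)/\sigma\to0\ \text{ in probability}.
\]
Then the interval \eqref{e:jack} covers any given median of $\hat\theta$ with probability at least $1-\alpha-o(1)$. It covers $\E\hat\theta$ with probability at least $1-\alpha^+-o(1)$.
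\end{theorem}

The constant $\sigma^2$ need not be close to $\Var\hat\theta$, so consistency of the jackknife is not assumed. For a design-unbiased estimator, the nominal $95\%$ interval covers the true value with limiting probability at least $94.99\%$. A variance bound and Chebyshev's inequality would give about $74\%$.

\subsection{Coverage theory for random weighting}

Random weighting standardizes itself, so no assumption on a variance estimate is needed.

\begin{theorem}[Bootstrap probabilities]\label{t:boot}
Under Conditions S1--S2 and W1, let $A$ be a replicate statistic with values in $[0,1]$, and put $p=\E^*A$. If $\varrho>0$ and $\E\,\tau(p)\le\varrho$, then there is a contraction $h$ such that
\[
d_P\{p,\Phi(h(Z))\}\le C\varrho^{1/750}.
\]
If also $\bbP(p\ge1/2)\ge1/2$, then $\bbP(p\le a)\le a+C\varrho^{1/750}$ for all $0<a<1/2$.
\end{theorem}

Classical bootstrap theory proves that $p$ is asymptotically uniform, which is the case $h(x)=x$. Theorem~\ref{t:boot} shows that when this fails, $\Phi^{-1}(p)$ can only be less dispersed than $Z$.

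\begin{theorem}[Percentile intervals]\label{t:cover}
Under Conditions S1--S2 and W1, let $\theta^*$ be any real replicate statistic.

\textup{(a)} For $t>0$, let $\varrho_t=\E\max_{i\in S}\E^*\min\{|\theta^*-\theta^*_{-i}|/t,\,1\}$. Then
\[
\bbP\big(q_{\alpha/2}-t\le\med\le q_{1-\alpha/2}+t\big)\ge1-\alpha-C\varrho_t^{1/750}.
\]

\textup{(b)} Let $\theta_0$ be nonrandom and $p=\bbP^*(\theta^*\le\theta_0)$. If $\tau(p)\to0$ in probability and $\bbP(\theta^*\le\theta_0)\to1/2$, then
\[
\bbP\big(q_{\alpha/2}\le\theta_0\le q_{1-\alpha/2}\big)\ge1-\alpha^+-o(1).
\]
\end{theorem}

In part (a), $t$ should be large relative to the effect of one unit and small relative to the length of the interval. Part (b) shows that small influences and median unbiasedness of the replicate suffice to cover the true parameter. No rate of convergence or limit law is required.

\subsubsection{Arbitrary models and priors}

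For Algorithm 1, the influence condition can be enforced by construction. Let $b(\theta,\theta')\in[0,\infty]$ be a nonrandom bound on $|\ell_i(\theta)-\ell_i(\theta')|$ over all units and records. For $k\ge1$, define
\[
\Theta_k^*=\big\{\theta:\ Q^*(\theta')-Q^*(\theta)\le2k\,b(\theta,\theta')\text{ for all }\theta'\in\Theta\big\}.
\]
These parameters are optimal up to the contribution of $k$ units. Let $L_k^*$ and $U_k^*$ be the infimum and supremum of $\psi$ over $\Theta_k^*$.

\begin{theorem}[Model-free coverage]\label{t:model}
Under Conditions S1--S2, suppose that the maximizer in Algorithm 1 exists and that $\theta^*$, $L_j^*$ and $U_j^*$, $j\ge1$, are measurable functions of the replicate. Then, for every integer $k\ge1$,
\[
\bbP\big\{q_{\alpha/2}(L_k^*)\le\med\le q_{1-\alpha/2}(U_k^*)\big\}\ge1-\alpha-Ck^{-1/750}.
\]
\end{theorem}

The model may be infinite-dimensional, nonsmooth, nonconcave or misspecified. Regularity affects the length of the interval but not this bound. For instance, if $Q^*$ is $\lambda$-strongly concave and $b(\theta,\theta')\le B\|\theta-\theta'\|$, then $\Theta_k^*$ lies within $4kB/\lambda$ of $\tilde\theta$. With bounded scores and $\lambda$ of the order of the sample size $n$, the enlargement is $O(k/n)$. This is negligible on the root-$n$ scale when $k=o(n^{1/2})$.

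\section{Analytical examples}

The following examples show that Condition W1 is necessary, and that Condition S1 cannot be replaced by a condition on pairs of units. In the first two, all units are selected and the records are independent.

\subsection{Example 1: Too little mass at zero}

\begin{proposition}
If $\rho=\bbP(Y_1>0)>1/2$, then the conclusion of Theorem~\ref{t:cover}\textup{(a)} fails.
\end{proposition}

\begin{proof}
Take $N$ standard normal records with mean $\bar\xi$. Let $\theta^*$ be the unweighted mean of the records with $Y_i>0$, and zero if there are none. Then $\E^*|\theta^*-\theta^*_{-i}|\le C\max_l|\xi_l|/N$, so $\varrho_t\to0$ for $t=N^{-3/4}$. By Lindeberg's theorem, $\sqrt N(\theta^*-\bar\xi)$ converges conditionally to $\mathcal N(0,s^2)$, where $s^2=(1-\rho)/\rho<1$. Hence $\sqrt N\med\to0$, and the coverage tends to $\bbP(|Z|\le sz)<1-\alpha$.
\end{proof}

\subsection{Example 2: Exponential weights with many nuisance parameters}

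Let $X_{jr}=\mu_j+r\theta_0+e_{jr}$ for $1\le j\le n$ and $r\in\{0,1\}$, with independent standard normal errors. Each $X_{jr}$ is a separate unit. The randomly weighted maximum likelihood estimator of $\theta_0$ is
\[
\theta^*=\frac{\sum_jH_j(X_{j1}-X_{j0})}{\sum_jH_j},\qquad
H_j=\frac{Y_{j0}Y_{j1}}{Y_{j0}+Y_{j1}},
\]
with $0/0=0$. The ratio of its asymptotic bootstrap variance to the variance of the unweighted estimator is $\Var(H_1)/(\E H_1)^2$. For exponential multipliers, $\E H_1=1/3$ and $\E H_1^2=1/5$, so the ratio is $4/5$. The $95\%$ interval of the S-WLB then has limiting coverage $2\Phi(z\sqrt{0.8})-1\approx0.920$, although the estimator is stable, unbiased and exactly normal. For double-or-nothing multipliers the ratio is $3$, and the interval is valid but conservative.

\subsection{Example 3: Pairwise independent selection}

Split the population into triples and draw a fair sign $B$. Given $B$, select independently in each triple a uniformly random subset $s$ with $(-1)^{|s|}=B$. The inclusion indicators are pairwise independent with mean $1/2$, so this design satisfies the design conditions of Das et al.\ (2025). Let $u=(4N)^{-1/2}\sum_T(-1)^{|S\cap T|}$, where the sum is over triples. Then $\Gamma(u)\le1$ and $\tau(u)\le N^{-1/2}$, yet $u=B\sqrt N/6$. The conclusion of Theorem~\ref{t:iso} therefore fails.

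\section{Discussion}

Under a strongly Rayleigh design, the validity of resampling from the weights alone does not depend on asymptotic normality. It follows from an isoperimetric property of the design that applies to all estimators with small influences. Changing the multiplier law of the S-WLB and S-PB is enough to make use of this property.

The results have several limitations. The exponents are small and have not been optimized, so the bounds give uniformity and not useful numerical guarantees. Bias is not corrected, and primary units must be identifiable in the file. The intervals ignore gains from stratification and from large sampling fractions. When the design depends on a random population, Conditions S1--S2 generally hold only conditionally on the variables used for selection. Systematic sampling and the cube method are not covered in general. The optimal rate in Theorem~\ref{t:iso} and its extension to vector-valued statistics remain open.

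\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Anari, N., Liu, K., Oveis Gharan, S. and Vinzant, C. (2019). Log-concave polynomials II. \emph{Proc. STOC}.
\item Anari, N., Oveis Gharan, S. and Rezaei, A. (2016). Monte Carlo Markov chain algorithms for sampling strongly Rayleigh distributions and determinantal point processes. \emph{Proc. COLT}.
\item Bakry, D. and Ledoux, M. (1996). L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 259--281.
\item Barthe, F. and Maurey, B. (2000). Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e B} 36, 419--434.
\item Bobkov, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25, 206--214.
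\item Borcea, J., Br\"and\'en, P. and Liggett, T. M. (2009). Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 521--567.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 207--216.
\item Br\"and\'en, P. and Jonasson, J. (2012). Negative dependence in sampling. \emph{Scand. J. Statist.} 39, 830--838.
\item Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.
\item Chen, Z., Chen, Z. and Zhang, X. (2026). Discrete isoperimetric inequalities via curvature. arXiv:2609.24687.
\item Das, S., Bandyopadhyay, D. and Pati, D. (2025). Model-based inference in complex surveys through targeted resampling of weights. arXiv:2504.11636.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.
\item El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in high-dimensions? The case of linear models. \emph{J. Mach. Learn. Res.} 19.
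\item Eldan, R. (2015). A two-sided estimate for the Gaussian noise stability deficit. \emph{Invent. Math.} 201, 561--624.
\item Filmus, Y., Kindler, G., Mossel, E. and Wimmer, K. (2018). Invariance principle on the slice. \emph{ACM Trans. Comput. Theory} 10.
\item Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 1672--1689.
\item Hartigan, J. A. (1969). Using subsample values as typical values. \emph{J. Amer. Statist. Assoc.} 64, 1303--1317.
\item Krewski, D. and Rao, J. N. K. (1981). Inference from stratified samples. \emph{Ann. Statist.} 9, 1010--1019.
\item Kuchibhotla, A. K., Balakrishnan, S. and Wasserman, L. (2024). The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. B} 86, 586--622.
\item McCarthy, P. J. (1969). Pseudo-replication: half samples. \emph{Rev. Int. Statist. Inst.} 37, 239--264.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.
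\item Owen, A. B. and Eckles, D. (2012). Bootstrapping data arrays of arbitrary order. \emph{Ann. Appl. Stat.} 6, 895--927.
\item Pemantle, R. and Peres, Y. (2014). Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23, 140--160.
\item Shao, J. and Wu, C. F. J. (1992). Asymptotic properties of the balanced repeated replication method for sample quantiles. \emph{Ann. Statist.} 20, 1571--1593.
\item Sinai, A., Lei, L., Luo, X. and Zheng, W. (2026). How to fit predictive models for design-based inference under complex sampling. arXiv:2612.29917.
\item Sudakov, V. N. and Tsirelson, B. S. (1978). Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.} 9, 9--18.
\end{list}}

\appendix
\newpage
\section*{\LARGE Supplementary Materials}

Section~\ref{s:A} proves Theorem~\ref{t:iso}, and Section~\ref{s:B} derives Theorems~\ref{t:jack}--\ref{t:model}. Section~\ref{s:designs} verifies the design conditions. Section~\ref{s:aux} collects the cited results and the elementary properties of $I=\phi\circ\Phi^{-1}$ that we use.

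\section{Proof of the isoperimetric inequality}\label{s:A}

\subsection{Framework}\label{s:frame}

We first reduce to a fixed-size design on a finite set.

\emph{Finitely many records.} Truncating $u$ at $\pm K$ does not increase any $|D_iu|$. For bounded $u$, choose refining finite partitions of each record space such that the finitely many functions $u(\{(l,\xi_l):l\in s\})$, $s\subset\{1,\ldots,N\}$, are measurable for the limiting product $\sigma$-fields. Replace each function by its conditional expectation given the cells of its records. By independence, $D_iu$ is replaced by its conditional expectation. Jensen's inequality shows that $\E(\Gamma-1)_+$, $\E\Gamma$ and $\E\tau$ do not increase. A suitable sequence of these approximations converges to $u$ in probability, so we may assume that each record takes finitely many values.

Then $\cD$ is a random subset of a finite set of pairs $(l,c)$. Its generating polynomial is obtained from that of $S$ by the substitution $x_l\mapsto\sum_c\bbP(\xi_l=c)x_{l,c}$. This substitution preserves positive imaginary parts, so $\cD$ is strongly Rayleigh.

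\emph{Fixed size.} By Theorem~\ref{t:SR}(b), we may add dummy elements, which $u$ ignores, to make the size constant. Further dummy elements that are always selected make the size as large as we wish. Neither step changes $u$, $\Gamma(u)$ or $\tau(u)$.

For the rest of this section, $S$ is therefore a strongly Rayleigh subset of a finite set, with fixed size $n$ and inclusion probabilities $\pi_j$ and $\pi_{ij}$. Statistics are functions of subsets. Elements with $\pi_j=0$ are discarded.

Let $J_1,\ldots,J_n$ be a uniformly random ordering of $S$. Put
\[
\cF_k=\sigma(J_1,\ldots,J_k),\qquad S_k=\{J_{k+1},\ldots,J_n\},\qquad m=n-k,
\]
and let $\E_k$ and $\Var_k$ be conditional on $\cF_k$. By Theorem~\ref{t:SR}(a), the hidden set $S_k$ is conditionally strongly Rayleigh of size $m$. Any result proved for $k=0$ can thus be applied conditionally on $\cF_k$.

For a statistic $f$, define $M_k=\E_kf$ and
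\[
\Delta_k=M_{k+1}-M_k,\qquad s_k^2=m\,\E_k\Delta_k^2,\qquad T_k=m\,\E_k|\Delta_k|^3 .
\]
Let $\pi_j^{(k)}=\bbP(j\in S_k\mid\cF_k)$ and $g_k(j)=\E(f\mid\cF_k,\,j\in S_k)-M_k$. Given $\cF_k$, the next element equals $j$ with probability $\pi_j^{(k)}/m$, and $\Delta_k=g_k(J_{k+1})$. Hence, with $\Lambda_k=\sum_{j\in S_k}g_k(j)$,
\begin{equation}\label{e:dual}
\E_k\Lambda_k=0,\qquad
s_k^2=\sum_j\pi_j^{(k)}g_k(j)^2=\E_k(\Lambda_kf),\qquad
T_k=\sum_j\pi_j^{(k)}|g_k(j)|^3 .
\end{equation}

\subsection{Preliminaries}

The first lemma is a form of the known spectral gap (Anari et al., 2019). We include a proof because the constant matters.

\begin{lemma}\label{l:var}
\textup{(a)} For real $a_j$, $\Var(\sum_{j\in S}a_j)\le\sum_j\pi_ja_j^2$.

\textup{(b)} For any statistic $f$, $s_k^2\le\Var_kf\le\E_k\sum_{i\in S_k}(D_if)^2$.
\end{lemma}

\begin{proof}
(a) Let $P(t)=\E\prod_{j\in S}(1+ta_j)=t^n\,\E\prod_{j\in S}(t^{-1}+a_j)$. By the strongly Rayleigh property and complex conjugation, $P$ has only real zeros. Therefore $(\log P)''(0)\le0$, and this derivative equals $\Var(\sum_{j\in S}a_j)-\sum_j\pi_ja_j^2$.

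(b) By (a), $\Var_k\Lambda_k\le s_k^2$. Thus \eqref{e:dual} and the Cauchy--Schwarz inequality give $s_k^2\le\Var_kf$. It suffices to prove the second inequality for $k=0$. Put $v_k=\E\Delta_k^2$. The first inequality gives $(n-k)v_k\le\sum_{j\ge k}v_j$, so $v_k\le v_{n-1}$ by backward induction. Since $f(S\setminus\{J_n\})$ is $\cF_{n-1}$-measurable,
\[
\Var f=\sum_kv_k\le nv_{n-1}\le n\,\E(D_{J_n}f)^2=\E\,\Gamma(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:third}
\textup{(a)} If $f=\sum_{j\in S}a_j$, then $T_k\le8\,\E_k\sum_{j\in S_k}|a_j|^3$.

\textup{(b)} If $0\le f\le1$, then $\E T_k\le8\beta(f)$, where $\beta(f)=\E\sum_{i\in S}|D_if|^3+\E\,\tau(f)$.
\end{lemma}

\begin{proof}
(a) It suffices to take $k=0$. Then $g_0(j)=a_j-\sum_iK_{ji}a_i$, where $K_{jj}=\pi_j$ and $K_{ji}=(\pi_i\pi_j-\pi_{ij})/\pi_j$ for $i\ne j$. These entries are nonnegative by Theorem~\ref{t:SR}(a). Each row sums to one because the size is fixed, and $\pi_jK_{ji}$ is symmetric in $i$ and $j$. By Jensen's inequality, $K$ has norm at most one on $L^3(\pi)$. Hence $\|g_0\|_{L^3(\pi)}\le2\|a\|_{L^3(\pi)}$.

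(b) Work conditionally on $\cF_k$, and fix $j$ with $\pi_j^{(k)}>0$. By Theorem~\ref{t:SR}(c), we can couple $S$ with a set $S'$, distributed as $S$ given $j\in S_k$, so that either $S'=S$ or $S'\setminus\{j\}=S\setminus\{i\}$ for some $i\in S$. In both cases,
\[
|f(S')-f(S)|\le|D_jf(S')|+\tau(f)(S).
\]
It follows that $|\Delta_k|\le A_k+B_k$, where $A_k=\E_{k+1}|D_{J_{k+1}}f|$ and $B_k=\E_k\tau(f)$. Considering which of these is larger gives
\[
|\Delta_k|^3\le8A_k^3+2B_k\Delta_k^2 .
\]
Now $\E A_k^3\le n^{-1}\E\sum_{i\in S}|D_if|^3$. Also $m\,\E(B_k\Delta_k^2)=\E(B_ks_k^2)\le\E\tau(f)/4$ by Lemma~\ref{l:var}(b). The claim follows.
\end{proof}

\subsection{Gaussian comparison for linear statistics}

\begin{lemma}\label{l:lin}
Let $f=\sum_{j\in S}a_j$, $s^2=\sum_j\pi_ja_j^2$ and $T=\sum_j\pi_j|a_j|^3$. For every real $t$,
\[
\E(f-\E f-t)_+\le\E(sZ-t)_++CT^{1/3}.
\]
\end{lemma}

\begin{proof}
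We use Lindeberg's replacement method. Assume that $\lambda=T^{1/3}>0$, and put
\[
H_k(x)=\E\big\{x-\E f-t+(\lambda^2+s^2(n-k)/n)^{1/2}Z\big\}_+ .
\]
Then $0\le H_k''\le\lambda^{-1}$, $|H_k'''|\le\lambda^{-2}$ and $H_k(x)=\E H_{k+1}(x+sZ/\sqrt n)$. Taylor expansion about $M_k$ gives
\begin{equation}\label{e:lind}
\E H_{k+1}(M_{k+1})-\E H_k(M_k)\le
\frac1{2\lambda}\,\E\Big(\frac{s_k^2}{m}-\frac{s^2}{n}\Big)_+
+\frac{C}{\lambda^2}\Big(\E|\Delta_k|^3+\frac{s^3}{n^{3/2}}\Big).
\end{equation}
Lemma~\ref{l:third}(a) gives $\E|\Delta_k|^3\le8T/n$. Since $\sum_j\pi_j=n$, Jensen's inequality gives $s^3/n^{3/2}\le T/n$. The last term in \eqref{e:lind} therefore sums over $k$ to at most $C\lambda$.

By Lemma~\ref{l:var}, $s_k^2\le\E_kW_k$, where $W_k=\sum_{j\in S_k}a_j^2$ has mean $ms^2/n$. The terms of $W_k$ with $|a_j|>\lambda$ have total mean at most $(m/n)T/\lambda=(m/n)\lambda^2$. The inclusion indicators of $S_k$ are negatively correlated, because
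\[
\bbP(i,j\in S_k)=\pi_{ij}\,\frac{m(m-1)}{n(n-1)}\le\pi_i\pi_j\,\frac{m^2}{n^2},\qquad i\ne j.
\]
So the sum of the remaining terms has variance at most $(m/n)\lambda T=(m/n)\lambda^4$. Together these bounds give
\[
\E(W_k-ms^2/n)_+\le2\lambda^2\sqrt{m/n}.
\]
The first term on the right of \eqref{e:lind} thus sums to at most $\lambda\sum_{m=1}^n(mn)^{-1/2}\le2\lambda$. Finally, $H_n(f)\ge(f-\E f-t)_+$ and $H_0(M_0)\le\E(sZ-t)_++\lambda$.
\end{proof}

\subsection{Uncertainty left by a hidden part of the sample}

\begin{lemma}\label{l:noise}
Let $0\le f\le1$, and let $\beta>0$ satisfy $\beta(f)\le\beta$. For $0\le k<n$ and $\epsilon=(n-k)/n$,
\[
\E\,I(\E_kf)\ge\sqrt\epsilon\,I(\E f)-C\beta^{1/7}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\beta^{4/21}$. We may assume that $\kappa\le1/4$, since the claim is otherwise trivial. Replacing $f$ by $\kappa+(1-2\kappa)f$ does not increase $\beta(f)$. By Lemma~\ref{l:I}(a), it changes each value of $I$ by at most $C\kappa^{3/4}=C\beta^{1/7}$. So assume that $\kappa\le f\le1-\kappa$.

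For $j<n$, apply Lemma~\ref{l:lin} conditionally on $\cF_j$ to the linear statistic $\Lambda_j$. By \eqref{e:dual} and Lemma~\ref{l:I}(b), we get $s_j^2\le s_jI(M_j)+CT_j^{1/3}$, and therefore
\begin{equation}\label{e:level}
s_j^2\le I(M_j)^2+CT_j^{1/3}.
\end{equation}
On $[\kappa,1-\kappa]$ we have $I''=-1/I$, $I\ge\kappa/2$ and $|I'''|\le2/\kappa^2$. With $m=n-j$, Taylor's formula and \eqref{e:level} give
\[
\E_jI(M_{j+1})\ge I(M_j)-\frac{s_j^2}{2mI(M_j)}-\frac{T_j}{3m\kappa^2}
\ge\Big(1-\frac1{2m}\Big)I(M_j)-\frac Cm\Big(\frac{T_j^{1/3}}{\kappa}+\frac{T_j}{\kappa^2}\Big).
\]
By Lemma~\ref{l:third}(b) and Jensen's inequality, the last bracket has mean at most $C\beta^{1/7}$. Since $1-1/(2m)\ge\sqrt{(m-1)/m}$, we obtain, for $m\ge2$,
\[
\frac{\E I(M_{j+1})}{\sqrt{m-1}}\ge\frac{\E I(M_j)}{\sqrt m}-\frac{C\beta^{1/7}}{m\sqrt{m-1}} .
\]
Sum over $j<k$, use $\sum_{m>n-k}(m\sqrt{m-1})^{-1}\le2/\sqrt{n-k}$, and multiply by $\sqrt{n-k}$.
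\end{proof}

\subsection{Local isoperimetry}

\begin{lemma}\label{l:local}
Let $u$ satisfy the hypothesis of Theorem~\ref{t:iso} with $\varrho=\ell^{70}$ and $0<\ell\le1/4$. Let $F$ be its distribution function. For real $x$, put $I_x=\min\{I(F(x)),I(F(x+\ell))\}$. Then
\[
F(x+\ell)-F(x)\ge\ell I_x-C\ell^2 .
\]
\end{lemma}

\begin{proof}
Taking $n$ large, choose $k$ so that $\epsilon=(n-k)/n\in[\ell^{12},2\ell^{12}]$. Put $\eta=\ell^7$ and $V=u+\eta W$, where $W$ is uniform on $[0,1]$ and independent of everything else. Let
\[
f_y=\min\{(y-u)_+/\eta,\,1\},\qquad X=\E_kV,\qquad v=\Var_kV .
\]
Then $y\mapsto\E_kf_y$ is the conditional distribution function of $V$. We bound the expectation of
\[
R=\int_{x+2\ell^2}^{x+\ell-2\ell^2}I(\E_kf_y)\,dy
\]
from both sides. Write $\Gamma=\Gamma(u)$ and $\tau=\tau(u)$.

\smallskip\noindent\emph{Step 1: Lower bound.}
Since $|D_if_y|\le\min(|D_iu|/\eta,1)$,
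\[
\sum_{i\in S}|D_if_y|^3\le\eta^{-3}\,\Gamma\min(\tau,1)\le\eta^{-3}\{\tau+(\Gamma-1)_+\}.
\]
Hence $\beta(f_y)\le2\varrho/\eta^3=2\ell^{49}$. On the range of integration, $F(x)\le\E f_y\le F(x+\ell)$, so $I(\E f_y)\ge I_x$ by concavity. Lemma~\ref{l:noise} and $\sqrt\epsilon\ge\ell^6$ give
\begin{equation}\label{e:lower}
\E R\ge(\ell-4\ell^2)\sqrt\epsilon\,I_x-C\ell^8\ge\sqrt\epsilon\,(\ell I_x-C\ell^2).
\end{equation}

\smallskip\noindent\emph{Step 2: The conditional variance.}
Let $\Gamma_k=\sum_{i\in S_k}(D_iu)^2$. Lemma~\ref{l:var}(b) gives $v\le\E_k\Gamma_k+\eta^2$. Given $S$, the set $S_k$ is a simple random sample from $S$. So $\Gamma_k$ has conditional mean $\epsilon\Gamma$ and conditional variance at most $\sum_{i\in S}(D_iu)^4\le\tau^2\Gamma$. Treating $\Gamma\le2$ and $\Gamma>2$ separately,
\[
\E\big(|\Gamma_k-\epsilon\Gamma|\,\big|\,S\big)\le\min(\tau\sqrt\Gamma,\,2\Gamma)\le2\tau+4(\Gamma-1)_+ .
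\]
It follows that
\begin{equation}\label{e:v}
\E(v-\epsilon)_+\le\eta^2+5\varrho\le C\epsilon\ell^2,\qquad
\E v\le C\epsilon,\qquad \E(u-X)^2\le C\epsilon .
\end{equation}

\smallskip\noindent\emph{Step 3: Upper bound.}
Let $B$ be the event $\{x+\ell^2\le X\le x+\ell-\ell^2\}$. By \eqref{e:v} and Markov's inequality,
\[
\bbP(B)\le F(x+\ell)-F(x)+\bbP(|u-X|\ge\ell^2)\le F(x+\ell)-F(x)+C\ell^8 .
\]
On $B$, we use Lemma~\ref{l:I}(c):
\[
R\le\sqrt v\le\sqrt\epsilon+(v-\epsilon)_+/(2\sqrt\epsilon).
\]
Off $B$, every $y$ in the range of integration satisfies $|y-X|\ge\ell^2$. Chebyshev's inequality gives $\min(\E_kf_y,1-\E_kf_y)\le v/(y-X)^2$. By Lemma~\ref{l:I}(a),
\[
R\le Cv^{3/4}\int_{\ell^2}^\infty t^{-3/2}\,dt\le Cv^{3/4}/\ell .
\]
Moreover, $\E v^{3/4}/\ell\le C\epsilon^{3/4}/\ell\le C\sqrt\epsilon\,\ell^2$. These estimates and \eqref{e:v} yield
\[
\E R\le\sqrt\epsilon\,\{F(x+\ell)-F(x)+C\ell^2\}.
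\]
Comparison with \eqref{e:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Put $\ell=\varrho^{1/70}$. Since $d_P\le1$, we may assume that $\ell$ is smaller than a suitable absolute constant. Suppose that $\sqrt\ell\le F(x)\le F(x+\ell)\le1-\sqrt\ell$, and let
\[
d=\Phi^{-1}(F(x+\ell))-\Phi^{-1}(F(x)).
\]
If $d<\ell$, then $F(x+\ell)-F(x)\le d(I_x+\ell)$, because $\phi$ is $1$-Lipschitz. As $I_x\ge\sqrt\ell/2$, Lemma~\ref{l:local} gives
\begin{equation}\label{e:step}
d\ge\ell(1-C\sqrt\ell).
\end{equation}
This also holds trivially if $d\ge\ell$.

Let $Q(y)=\inf\{x:F(x)\ge\Phi(y)\}$, so that $Q(Z)$ has the law of $u$. Let $y_0=-\Phi^{-1}(\sqrt\ell)$, and note that $y_0\le\{\log(1/\ell)\}^{1/2}$. Take $-y_0\le y<y'\le y_0$ with $Q(y)<Q(y')$. Let $K$ be the largest integer such that $Q(y)+K\ell<Q(y')$. On $[Q(y),Q(y)+K\ell]$, the values of $F$ lie in $[\Phi(y),\Phi(y')]$. Summing \eqref{e:step} over $K$ steps gives $K\ell(1-C\sqrt\ell)\le y'-y$. Hence
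\[
Q(y')-Q(y)\le(K+1)\ell\le y'-y+C\sqrt\ell\,y_0+\ell\le y'-y+C\ell^{7/15}.
\]
Define
\[
h(x)=\inf_{|y|\le y_0}\{Q(y)+(x-y)_+\}.
\]
This is a contraction. By the preceding bound and the monotonicity of $Q$, we have $Q-C\ell^{7/15}\le h\le Q$ on $[-y_0,y_0]$. Since $\bbP(|Z|>y_0)=2\sqrt\ell$ and $\ell^{7/15}=\varrho^{1/150}$, the theorem follows.
\end{proof}

\section{Proofs of the coverage results}\label{s:B}

\subsection{Preliminaries}

\begin{lemma}\label{l:center}
Let $h$ be a contraction. If $h(0)=0$, then $\bbP(|h(Z)|\ge z)\le\alpha$. If $\E\,G(h(Z))=0$ for $G(x)=x$ or for $G(x)=\Phi(x)-1/2$, then $\bbP(|h(Z)|\ge z)\le\alpha^+$. For $\alpha=0.05$, we have $\alpha^+<0.0501$.
\end{lemma}

\begin{proof}
The first claim follows from $|h(Z)|\le|Z|$.

For the second, note that $d\mapsto\E\,G\{\max(-z,Z-d)\}$ is continuous and strictly decreasing. It is positive at zero and negative for large $d$, so $d_G$ is well defined. Let
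\[
x_0=\sup\{x:h(x)\le-z\}\in[-\infty,\infty),\qquad x_1=\inf\{x:h(x)\ge z\}\in(-\infty,\infty].
\]
The probability in question is $\Phi(x_0)+\Phi(-x_1)$, and $x_1\ge x_0+2z$. If $x_0\le-z$ and $x_1\ge z$, this probability is at most $\alpha$. Otherwise, after replacing $h(x)$ by $-h(-x)$ if necessary, we have $x_0=-z+d$ with $d>0$. Then $h(x)\le\max(-z,x-d)$, which forces $d\le d_G$. The probability is at most $\Phi(-z+d)+\Phi(-z-d)$. This expression equals $\alpha$ at $d=0$ and increases in $d$, which proves the second claim.

Now take $\alpha=0.05$ and $d=0.01$. For $G(x)=x$, the defining expectation is
\[
-d+\phi(z-d)-(z-d)\Phi(d-z)<-0.01+0.0098 .
\]
For $G=\Phi-1/2$, it is at most $\Phi(-d/\sqrt2)-1/2+0.025\,\Phi(d-z)<-0.002$. Thus $d_\alpha<0.01$. Since $|\phi'|\le1/4$, we get $\alpha^+\le\alpha+d_\alpha^2/4<0.0501$.
\end{proof}

We also use the following consequence of the Arzel\`a--Ascoli theorem. Every sequence of contractions has a subsequence that converges pointwise to a contraction, to $+\infty$, or to $-\infty$. It suffices to prove asymptotic bounds along such subsequences.

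\subsection{The jackknife}

\begin{proof}[Proof of Theorem~\ref{t:jack}]
Lemma~\ref{l:var}(b), the approximations of Section~\ref{s:frame} and Fatou's lemma give $\Var\hat\theta\le\E\Gamma(\hat\theta)=\sigma^2\{1+o(1)\}$. Let $u=(\hat\theta-c)/\sigma$, where $c$ is the given median or the mean. Since $\tau(u)^2\le\Gamma(u)$, the variables $\tau(u)$ are uniformly integrable, so $\E\tau(u)\to0$. Theorem~\ref{t:iso} thus applies with $\varrho\to0$.

The variables $u$ are bounded in $L^2$. Hence, along subsequences, $u$ converges in law to $h(Z)$ for a contraction $h$. Because $\Gamma(u)\to1$ in probability, the limit superior of the noncoverage probability is at most $\bbP(|h(Z)|\ge z)$. If $c$ is a median, then zero is a median of $h(Z)$, whose only median is $h(0)$. If $c$ is the mean, then $\E h(Z)=0$ by uniform integrability. Lemma~\ref{l:center} completes the proof.
\end{proof}

\subsection{Random weighting}

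\begin{lemma}\label{l:self}
Under Condition W1, if $A$ is a replicate statistic with values in $[0,1]$ and $p=\E^*A$, then $\Gamma(p)\le I(p)^2+4\tau(p)$.
\end{lemma}

\begin{proof}
Fix the data. Let $\rho=\bbP(Y_1>0)\le1/2$, and put
\[
\chi_i=\frac{\one\{Y_i>0\}-\rho}{\sqrt{\rho(1-\rho)}},\qquad a_i=\E^*(A\chi_i),\qquad s^2=\sum_{i\in S}a_i^2 .
\]
Since $p(\cD_{-i})=\E^*(A\mid Y_i=0)$, we have $D_ip=\{\rho/(1-\rho)\}^{1/2}a_i$. Assume that $s>0$, and let $\Lambda=\sum_ia_i\chi_i$. We have $\E|\chi_i|^3\le\{\rho(1-\rho)\}^{-1/2}$. Theorem~\ref{t:gold} therefore gives, for all $t$,
\[
\E^*(\Lambda-t)_+-\E(sZ-t)_+\le\frac{\max_i|a_i|}{\sqrt{\rho(1-\rho)}}=\frac{\tau(p)}{\rho}.
\]
By Lemma~\ref{l:I}(b), $s^2=\E^*(\Lambda A)\le sI(p)+\tau(p)/\rho$. Hence $s^2\le I(p)^2+2\tau(p)/\rho$. Multiply by $\rho/(1-\rho)$ and use $\rho\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:boot}]
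We may assume that $\kappa=\varrho^{1/5}\le1/4$. Put $\tilde p=\kappa+(1-2\kappa)p$ and $u=\Phi^{-1}(\tilde p)$. On $[\kappa,1-\kappa]$, the function $\Phi^{-1}$ has derivative $1/I\le2/\kappa$, and its second derivative is at most $2/\kappa^2$ in absolute value. Therefore
\[
|D_iu|\le|D_ip|\,\{1/I(\tilde p)+\tau(p)/\kappa^2\}.
\]
Using Lemma~\ref{l:self}, $I(p)\le I(\tilde p)$ and $\tau(p)\le1$, we get
\[
\Gamma(u)\le1+C\tau(p)/\kappa^4,\qquad \tau(u)\le C\tau(p)/\kappa^2 .
\]
Theorem~\ref{t:iso} thus applies to $u$ with $C\varrho^{1/5}$ in place of $\varrho$. Since $|p-\Phi(u)|\le\kappa$ and $\Phi$ is $1$-Lipschitz, the first claim follows.

For the second claim, take a coupling with $\bbP\{|p-\Phi(h(Z))|>\delta\}\le\delta$, where $\delta=C\varrho^{1/750}$. If $a\ge1/2-2\delta$, then $\bbP(p\le a)\le1/2\le a+2\delta$. So let $a<1/2-2\delta$. Then $\delta<1/4$ and $y:=\Phi^{-1}(1/2+\delta)\le3\delta$.

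The hypothesis gives $\bbP\{h(Z)\ge-y\}\ge1/2-\delta$. As $h$ is continuous and nondecreasing, $h(y)\ge-y$. It follows that $h(x)\ge\min(x-2y,-y)$ for all $x$. Since $\Phi^{-1}(a+\delta)<-y$,
\[
\bbP(p\le a)\le\delta+\bbP\{Z-2y\le\Phi^{-1}(a+\delta)\}\le a+2\delta+2y\le a+8\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:sandwich}
Under Conditions S1--S2 and W1, let $L$, $U$, $A$ and $A'$ be replicate statistics, with $L$ and $U$ possibly infinite, such that
\[
\one\{\theta^*\le\med\}\le A\le\one\{L\le\med\},\qquad
\one\{\theta^*\ge\med\}\le A'\le\one\{U\ge\med\}.
\]
Suppose that $\E\max_{i\in S}\E^*|A-A_{-i}|\le\varrho$, and likewise for $A'$. Then
\[
\bbP\{q_{\alpha/2}(L)\le\med\le q_{1-\alpha/2}(U)\}\ge1-\alpha-C\varrho^{1/750}.
\]
\end{lemma}

\begin{proof}
By taking limits, we may assume that $\varrho>0$. Let $p=\E^*A$ and $p'=\E^*A'$, so that $\E\tau(p)\le\varrho$ and $\E\tau(p')\le\varrho$. The event $q_{1/2}\le\med$ implies $p\ge1/2$, and the event $q_{1/2}\ge\med$ implies $p'\ge1/2$. Each of these events has probability at least $1/2$. By Theorem~\ref{t:boot}, both $p$ and $p'$ exceed $\alpha/2$ with probability at least $1-\alpha-C\varrho^{1/750}$. In that case $\bbP^*(L\le\med)>\alpha/2$ and $\bbP^*(U<\med)<1-\alpha/2$, which gives the two inequalities.
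\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
(a) Apply Lemma~\ref{l:sandwich} with $L=\theta^*-t$, $U=\theta^*+t$ and
\[
A=\min\{(\med-L)_+/t,1\},\qquad A'=\min\{(U-\med)_+/t,1\}.
\]

(b) Since $\tau(p)\le1$, we have $\E\tau(p)\to0$. Also $\E p\to1/2$, which rules out infinite limits for the contractions supplied by Theorem~\ref{t:boot}. Along subsequences, $p$ therefore converges in law to $\Phi(h(Z))$, where $h$ is a contraction and $\E\Phi(h(Z))=1/2$. Noncoverage implies $p\le\alpha/2$ or $p\ge1-\alpha/2$. By the portmanteau theorem and Lemma~\ref{l:center}, its probability has limit superior at most $\bbP(|h(Z)|\ge z)\le\alpha^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
The sets $\Theta_j^*$ increase with $j$ and contain $\tilde\theta$. Thus
\[
A=\frac1k\sum_{j=1}^k\one\{L_j^*\le\med\},\qquad
A'=\frac1k\sum_{j=1}^k\one\{U_j^*\ge\med\}
\]
satisfy the inequalities of Lemma~\ref{l:sandwich} with $L=L_k^*$ and $U=U_k^*$. Setting $Y_i$ to zero changes $Q^*(\theta')-Q^*(\theta)$ by at most $2b(\theta,\theta')$. So $\Theta_j^*$ computed with unit $i$ is contained in $\Theta_{j+1}^*$ computed without it, and the same holds with the two roles exchanged. Hence $|A-A_{-i}|\le1/k$ and $|A'-A'_{-i}|\le1/k$. Apply Lemma~\ref{l:sandwich} with $\varrho=1/k$.
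\end{proof}

\section{Verification of Conditions S1 and S2 under sampling designs}\label{s:designs}

\emph{Single-stage designs.} Poisson sampling has generating polynomial $\prod_l(1-\pi_l+\pi_lx_l)$, so it satisfies Condition S1. Rejective sampling, which includes simple random sampling, satisfies it too, as do Sampford, Pareto and pivotal sampling (Br\"and\'en and Jonasson, 2012). So do determinantal designs with Hermitian kernel (Borcea et al., 2009, Proposition 3.5).

\emph{Stratified and multistage designs.} Independent selection across strata multiplies the generating polynomials, so any number of strata of any sizes is allowed. Later stages of selection enter the records and are restricted only by Condition S2. Under sampling with replacement, each draw is treated as a unit that is always selected and has a random record.

\emph{Superpopulation models.} If the design is determined by frame variables, and the outcomes are independent given those variables, then Condition S2 holds conditionally on the frame. Under informative Poisson sampling from independent units, with each inclusion probability determined by its own unit, both conditions hold unconditionally. In that case we give $\xi_l$ the law of the record of unit $l$ conditional on its selection.

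\section{Auxiliary results}\label{s:aux}

\begin{theorem}[Borcea et al., 2009; Pemantle and Peres, 2014]\label{t:SR}
Let $S$ be a strongly Rayleigh subset of a finite set $E$.

\textup{(a)} We have $\pi_{ij}\le\pi_i\pi_j$ for $i\ne j$. If $\bbP(R\subset S)>0$, then $S\setminus R$ is strongly Rayleigh conditionally on $R\subset S$.

\textup{(b)} There is a fixed-size strongly Rayleigh subset $\tilde S$ of a finite superset of $E$ such that $\tilde S\cap E$ has the law of $S$.

\textup{(c)} If $S$ has fixed size and $0<\pi_j<1$, then its laws given $j\in S$ and given $j\notin S$ can be coupled so that the two sets differ by exchanging $j$ for one other element.
\end{theorem}

Part (b) is symmetric homogenization, Theorem 4.2 of the first paper. Part (c) is the fixed-size case of the stochastic covering property in Section 2 of the second.

\begin{theorem}[Goldstein, 2010]\label{t:gold}
Let $X_1,\ldots,X_n$ be independent and centered, with sum $\Lambda$ of variance $s^2\in(0,\infty)$. Then $\int|\bbP(\Lambda\le x)-\Phi(x/s)|\,dx\le s^{-2}\sum_i\E|X_i|^3$.
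\end{theorem}

\begin{lemma}\label{l:I}
Let $I=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

\textup{(a)} The function $I$ is concave and symmetric about $1/2$, and $I''=-1/I$. For $x\le1/2$, we have $x/2\le I(x)\le Cx^{3/4}$. For $0<\kappa\le1/4$, we have $|I'''|=|I'|/I^2\le2/\kappa^2$ on $[\kappa,1-\kappa]$, and
\[
I(x)\le I\{\kappa+(1-2\kappa)x\}\le I(x)+C\kappa^{3/4},\qquad 0\le x\le1 .
\]

\textup{(b)} Let $s,e\ge0$. Suppose that $\E\Lambda=0$ and $\E(\Lambda-t)_+\le\E(sZ-t)_++e$ for all $t$. If $0\le f\le1$, then $\E(\Lambda f)\le sI(\E f)+e$.

\textup{(c)} If $V$ has distribution function $F$ and finite variance, then $\int I(F(y))\,dy\le(\Var V)^{1/2}$.
\end{lemma}

\begin{proof}
(a) Differentiation gives $I'=-\Phi^{-1}$ and $I''=-1/I$. For $x\le1/2$, concavity gives $I(x)\ge2\phi(0)x$ and $0\le I'(x)\le I(x)/x$. These imply the bound on $I'''$. The upper bound on $I$ follows from $I(x)\sim x\{2\log(1/x)\}^{1/2}$ as $x\to0$. The last display follows from symmetry, since $I$ is increasing and subadditive on $[0,1/2]$.

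(b) The cases $\E f\in\{0,1\}$ are trivial. Otherwise, use $\Lambda f\le tf+(\Lambda-t)_+$ with $t=-s\,\Phi^{-1}(\E f)$. For this $t$, we have $t\,\E f+\E(sZ-t)_+=sI(\E f)$.

(c) Represent $V$ as a nondecreasing function of $Z$. Then $\E(Z\one\{V>y\})=I(F(y))$. Integrating in $y$ gives $\int I(F(y))\,dy=\E\{Z(V-\E V)\}$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
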